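\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\tell}{\mathfrak t}
\newcommand{\DD}{D_\lambda(\g)}
\newcommand{\Treg}{T_{\mathrm{reg}}}
\newcommand{\KZB}{\nabla_{\mathrm{KZB}}}
\newcommand{\Cas}{\nabla_{\mathrm{Ell},C}}
\DeclareMathOperator{\ad}{ad}

\title[Flatness of the elliptic Casimir connection]
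{A short proof of the flatness of the elliptic Casimir connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Toledano Laredo and
Yang that the elliptic Casimir connection of a simple Lie algebra is flat and
equivariant under the Weyl group. The proof treats all root systems at once
and uses no addition formula for theta functions. The curvature has no poles,
and a unipotent change of frame makes it periodic with mean zero, so it
vanishes by Liouville's theorem. The relations needed in the deformed double
current algebra, including the centrality of the element of Guay and Yang,
follow from a highest weight argument and the Jacobi identity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $\g$ be a complex simple Lie algebra, with Cartan subalgebra $\h$, root
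system $\Phi\subset\h^*$, positive roots $\Phi^+$ and Weyl group $W$.
Normalise the invariant form $(\cdot,\cdot)$ so that long roots have squared
length $2$. The Killing form is then $2h^\vee(\cdot,\cdot)$, where $h^\vee$ is
the dual Coxeter number, so that
\begin{equation}\label{eq:killing}
\sum_{\alpha\in\Phi^+}\alpha(u)\alpha(v)=h^\vee(u,v),\qquad u,v\in\h.
\end{equation}
Fix root vectors $X_\alpha\in\g_\alpha$ with $(X_\alpha,X_{-\alpha})=1$. Write
$S(a,b)=ab+ba$, and put $H_\alpha=[X_\alpha,X_{-\alpha}]$ and
$\kappa_\alpha=S(X_\alpha,X_{-\alpha})\in U\g$.

The rational Casimir connection
\[
d-\hbar\sum_{\alpha\in\Phi^+}\frac{d\alpha}{\alpha}\,\kappa_\alpha
\]
was found by Millson--Toledano Laredo \cite{MTL}, De Concini (unpublished) and
Felder--Markov--Tarasov--Varchenko \cite{FMTV}. Its trigonometric counterpart,
which takes values in the Yangian of $\g$, is due to Toledano Laredo
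\cite{TL}. The elliptic member of this family was constructed by Toledano
Laredo and Yang \cite{TLY2}, and takes values in the deformed double current
algebra of $\g$.

The main theorem of \cite{TLY2} asserts that this connection is flat and
$W$--equivariant. It is deduced there from two results proved elsewhere: the
flatness of the universal KZB connection of a root system \cite[\S3]{TLY1},
and the existence of a certain central element in the deformed double current
algebra \cite[\S4]{GY}. The aim of this paper is to prove the theorem,
together with both of these results, by short arguments which rely only on
textbook facts about simple Lie algebras and holomorphic functions.

\subsection{The universal KZB connection}

Call $\Psi\subset\Phi$ a \emph{subsystem} if $\Z\Psi\cap\Phi=\Psi$. Following
\cite{TLY1}, let $\tell=\tell^\Phi_{\mathrm{ell}}$ be the Lie algebra with
generators $t_\alpha=t_{-\alpha}$, for $\alpha\in\Phi$, and $x(u),y(u)$,
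linear in $u\in\h$, and with relations
\begin{enumerate}
\item[(T1)] $[t_\alpha,\sum_{\beta\in\Psi\cap\Phi^+}t_\beta]=0$ for every
subsystem $\Psi$ of rank $2$ and every $\alpha\in\Psi$,
\item[(T2)] $[x(u),x(v)]=0=[y(u),y(v)]$,
\item[(T3)] $[y(u),x(v)]=\sum_{\alpha\in\Phi^+}\alpha(u)\alpha(v)\,t_\alpha$,
\item[(T4)] $[t_\alpha,x(u)]=0=[t_\alpha,y(u)]$ whenever $\alpha(u)=0$.
\end{enumerate}
Imposing (T1) in every rank gives the same Lie algebra (Lemma
\ref{lem:strings}). The group $W$ acts on $\tell$ through its action on $\Phi$
and $\h$. We give $x(u),y(u),t_\alpha$ the bidegrees $(1,0),(0,1),(1,1)$. A
hat over an $\N^2$--graded algebra will denote the product of its homogeneous
components.

Fix $\tau$ with $\operatorname{Im}\tau>0$, and put $\Lambda=\Z+\tau\Z$ and
$\E=\C/\Lambda$. Let $\theta$ be the odd theta function of $\Lambda$, with
$\theta'(0)=1$, and expand
\[
k(\zeta,\xi)=\frac{\theta(\zeta+\xi)}{\theta(\zeta)\theta(\xi)}-\frac1\xi
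\]
as a power series in $\xi$. Set $\xi_\alpha=\ad x(\alpha^\vee/2)$. The
\emph{universal KZB connection} is $\KZB=d-A$, where $A$ is the
$\widehat\tell$--valued meromorphic $1$--form on $\h$ whose value on the
constant vector field $u\in\h$ is
\begin{equation}\label{eq:A}
A_u(z)=-y(u)+\sum_{\alpha\in\Phi^+}\alpha(u)\,k(\alpha(z),\xi_\alpha)\,t_\alpha.
\end{equation}

Let $Q^\vee\subset P^\vee$ be the coroot and coweight lattices, and let
$T=\h/(Q^\vee+\tau Q^\vee)$. The \emph{elliptic configuration space}
$\Treg\subset T$ is the locus where no root takes a value in $\Lambda$. Let
$\mathcal P$ be the principal $\exp(\widehat\tell)$--bundle on $T$ whose local
sections are the functions $f$ such that
\[
f(z+p+\tau q)=e^{-2\pi i x(q)}f(z),\qquad p,q\in Q^\vee.
\]
The following is due to Calaque--Enriquez--Etingof \cite{CEE} in type
$\mathsf A$, and to Toledano Laredo--Yang \cite{TLY1} in general. We reprove it
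in Section \ref{sec:KZB}.

\begin{theorem}\label{thm:KZB}
$\KZB$ defines a flat, $W$--equivariant connection on $\mathcal P$ over
$\Treg$, with logarithmic singularities along $T\setminus\Treg$.
\end{theorem}

\subsection{The deformed double current algebra}

From now on, $\g$ has rank at least $2$. The following algebra goes back to
Guay \cite{G}.

\begin{definition}[{\cite[Def. 2.2]{GY}}]\label{def:D}
$\DD$ is the associative $\C[\lambda]$--algebra with generators
$X,K(X),Q(X),P(X)$, linear in $X\in\g$, and with the following relations.
\begin{enumerate}
\item[(D1)] For $R=K$ and for $R=Q$, the assignment $X\mapsto X$,
$X\otimes s\mapsto R(X)$ extends to a homomorphism $U(\g[s])\to\DD$.
\item[(D2)] $[X,P(Y)]=P([X,Y])$ for all $X,Y\in\g$.
\item[(D3)] For all roots $\beta,\gamma$ with $\beta+\gamma\neq0$,
\begin{multline*}
[K(X_\beta),Q(X_\gamma)]=P([X_\beta,X_\gamma])
-\frac\lambda4(\beta,\gamma)\,S(X_\beta,X_\gamma)\\
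+\frac\lambda4\sum_{\alpha\in\Phi}S([X_\beta,X_\alpha],[X_{-\alpha},X_\gamma]).
\end{multline*}
\end{enumerate}
\end{definition}

We give $X,Q(X),K(X)$ the bidegrees $(0,0),(1,0),(0,1)$, and $P(X),\lambda$
the bidegree $(1,1)$.\footnote{The two degrees on $\DD$ are listed in the
opposite order in \cite[\S1.3]{TLY2}; our order matches the one on $\tell$.
The coefficients of the connection have second degree $1$. They therefore lie
in the smaller completion with respect to the first degree, which is the one
used in \cite[\S4]{TLY2}, and Theorem \ref{thm:main} holds there as well.}
For a root $\beta$, set
\begin{equation}\label{eq:Z}
Z=\frac1{(\beta,\beta)}\Big([K(H_\beta),Q(H_\beta)]
-\frac\lambda4\sum_{\alpha\in\Phi}S([H_\beta,X_\alpha],[X_{-\alpha},H_\beta])\Big).
\end{equation}

The adjoint action of $\g$ on $\DD$ is locally finite, since the generators
span a finite--dimensional submodule. It therefore integrates to an action of
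the simply connected group $G$ by automorphisms. The normaliser of $\h$ in $G$
acts on the centraliser $\DD^\h$ of $\h$ through $W$, and equivariance will
refer to this action.

\subsection{The elliptic Casimir connection}

Let $\{u_j\}$ and $\{u^j\}$ be dual bases of $\h^*$ and $\h$. The following is
the main theorem of \cite[\S1.4]{TLY2}, with the centrality of $Z$ included in
the conclusion.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item The element $Z$ is central and does not depend on $\beta$. The
assignment
\[
x(u)\mapsto Q(u),\qquad y(u)\mapsto K(u),\qquad
t_\alpha\mapsto\frac\lambda2\kappa_\alpha+\frac Z{h^\vee}
\]
extends to a bigraded Lie algebra homomorphism $\tell\to\DD$.
\item The image of $\KZB$ is the $\widehat{\DD}$--valued connection
\begin{multline*}
\Cas=d-\frac\lambda2\sum_{\alpha\in\Phi^+}
k\big(\alpha,\ad Q(\alpha^\vee/2)\big)(\kappa_\alpha)\,d\alpha\\
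-\sum_{\alpha\in\Phi^+}\frac{\theta'(\alpha)}{\theta(\alpha)}\,
\frac Z{h^\vee}\,d\alpha+\sum_jK(u^j)\,du_j.
\end{multline*}
\item $\Cas$ is flat and $W$--equivariant.
\end{enumerate}
\end{thm}

The standing assumption in \cite{TLY2} is that the rank is at least $3$,
because further relations are expected in rank $2$. Theorem \ref{thm:main}
passes to every bigraded quotient of $\DD$, so such relations do not affect
it. The other results of \cite{TLY2}, such as the extension of $\Cas$ in the
direction of $\tau$, are not considered here.

\subsection{The method of proof}

The form $A$ is closed, so flatness means that $F=[A_u,A_v]$ vanishes for all
$u,v\in\h$. We deduce this from two observations.

First, $F$ has no poles. Its residue along $\alpha=0$ is governed by
$[t_\alpha,A_u]$ with $\alpha(u)=0$. On that hyperplane all the roots of an
$\alpha$--string enter $A_u$ with the same coefficient, and $t_\alpha$
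commutes with the sum of the $t_\beta$ over a string.

Second, a unipotent change of frame turns $A_u$ into $-y(u)$ plus one periodic
function of mean zero for each positive root. Distinct positive roots are
linearly independent, so in this frame the mean of $F$ is $[y(u),y(v)]=0$.

The lowest term of $F$ does not see the change of frame. It is thus
holomorphic and periodic, of mean zero, and must vanish. The argument needs no
formula for $[y(u),\xi_\alpha^nt_\alpha]$, no quadratic identity for $\theta$,
and no list of root systems of rank $2$.

\subsection{Relation to earlier work}

In \cite{CEE}, flatness is reduced to a quadratic identity for $\theta$ by
computing the curvature. Cancelling the poles of a commutator and then arguing
globally is the method by which Etingof--Ma prove that elliptic Dunkl
operators commute \cite{EM}. The line bundles which occur there have no
nonzero holomorphic sections, so the proof ends at that point. Ours is a
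unipotent bundle, and a constant remains to be determined. Residues and
quasi--periodicity are also the basis of Enriquez's flat connection on
configuration spaces of curves of any genus \cite{En}.

The periodic function that we use is Kronecker's \cite{We}, and the vanishing
of its mean is the classical fact that its Fourier series has no constant
term. Brown--Levin used it to write the KZB connection in single--valued form
\cite{BL}. Changes of frame of the same kind appear in \cite{EE} and, for
configuration spaces in any genus, in the work of D'Hoker--Schlotterer
\cite{DS}. We are not aware of an earlier proof of Theorem \ref{thm:KZB} which
removes the constant by averaging.

The element $Z$ and its centrality are due to Guay--Yang \cite{GY}, who also
propagate (D3) by means of the adjoint action. We do this in a single step
(Lemma \ref{lem:form}). The device of commuting with an orthogonal element of
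$\h$, in the proof of Proposition \ref{prop:Z}, is used in \cite{GY} and
\cite[\S8]{TLY2}.

\section{The universal KZB connection}\label{sec:KZB}

This section contains the proof of Theorem \ref{thm:KZB}. The homogeneous
components of $\tell$ are finite--dimensional, and analytic statements about
$\widehat\tell$--valued functions are meant for each component.

\subsection{Root strings}

An \emph{$\alpha$--string} is a set $\Sigma=\Phi\cap(\gamma+\Z\alpha)$, where
$\gamma$ is a root other than $\pm\alpha$. The $\alpha$--strings partition
$\Phi\setminus\{\pm\alpha\}$. Write $t_\Sigma=\sum_{\beta\in\Sigma}t_\beta$.

\begin{lemma}\label{lem:strings}
For elements $t_\alpha=t_{-\alpha}$ of any Lie algebra, the relations
{\rm(T1)} are equivalent to
\begin{equation}\label{eq:string}
[t_\alpha,t_\Sigma]=0\qquad
\text{for every root $\alpha$ and every $\alpha$--string $\Sigma$.}
\end{equation}
They imply the analogue of {\rm(T1)} for subsystems of any rank.
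\end{lemma}

\begin{proof}
A subsystem containing $\alpha$ is the disjoint union of $\{\pm\alpha\}$ and
of $\alpha$--strings. Hence \eqref{eq:string} implies (T1) in every rank.

Conversely, assume (T1), and put $\Sigma_m=\Phi\cap(m\gamma+\Z\alpha)$ for a
root $\gamma\neq\pm\alpha$. We show that $[t_\alpha,t_{\Sigma_1}]=0$ by
induction on the size of the subsystem $\Psi=\Phi\cap(\Z\alpha+\Z\gamma)$.
Relation (T1) for $\Psi$ reads $\sum_{m\geq1}[t_\alpha,t_{\Sigma_m}]=0$. If
$m\geq2$ and $\gamma'\in\Sigma_m$, then $\Phi\cap(\Z\alpha+\Z\gamma')$ is
contained in $\Psi$ and misses $\gamma$. The terms with $m\geq2$ therefore
vanish by induction.
\end{proof}

\subsection{Theta functions}

The function $\theta$ is entire and odd. Its zeros are the points of $\Lambda$
and are simple, and
\[
\theta(\zeta+1)=-\theta(\zeta),\qquad
\theta(\zeta+\tau)=-e^{-\pi i\tau-2\pi i\zeta}\,\theta(\zeta).
\]
The product $\theta(\zeta)k(\zeta,\xi)$ is holomorphic for $\zeta\in\C$ and
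$\xi$ near $0$, and equals $1$ at $\zeta=0$. Thus the Taylor coefficients of
$k$ in $\xi$ have at most simple poles, located on $\Lambda$, and
$k(\zeta,\xi)-1/\zeta$ is regular at $\zeta=0$. Since $\theta$ is odd,
\begin{equation}\label{eq:k}
k(-\zeta,-\xi)=-k(\zeta,\xi),\qquad
k(\zeta,0)=\theta'(\zeta)/\theta(\zeta).
\end{equation}
Put $\phi=k+1/\xi$. For $\zeta=a+\tau b$ with $a,b\in\R$, define
\begin{equation}\label{eq:omega}
\omega(\zeta,\xi)=e^{2\pi ib\xi}\phi(\zeta,\xi)-\frac1\xi
=e^{2\pi ib\xi}k(\zeta,\xi)+\frac{e^{2\pi ib\xi}-1}{\xi}.
\end{equation}

\begin{lemma}\label{lem:omega}
The Taylor coefficients of $\omega$ in $\xi$ are $\Lambda$--periodic,
integrable on $\E$, and of mean zero.
\end{lemma}

\begin{proof}
Periodicity follows from $\phi(\zeta+1,\xi)=\phi(\zeta,\xi)$ and
$\phi(\zeta+\tau,\xi)=e^{-2\pi i\xi}\phi(\zeta,\xi)$. Near $\zeta=0$ we have
$\omega=O(1/|\zeta|)$, uniformly for small $\xi$. This gives integrability,
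and shows that it is enough to compute the mean for a fixed small $\xi\neq0$.

For $0<b<1$, let $I(b)=\int_{-1/2}^{1/2}\phi(a+\tau b,\xi)\,da$. Integrate
$\phi\,d\zeta$ around the parallelogram with vertices $\pm\frac12+\tau(b-1)$
and $\pm\frac12+\tau b$. The two slanted sides cancel, and the only pole inside
is $\zeta=0$, with residue $1$. Hence $(e^{2\pi i\xi}-1)I(b)=2\pi i$, and the
mean of $\omega$ is
\[
\frac{2\pi i}{e^{2\pi i\xi}-1}\int_0^1e^{2\pi ib\xi}\,db-\frac1\xi=0.\qedhere
\]
\end{proof}

\subsection{Periodicity and equivariance}

For any $u\in\h$, the vector $u-\alpha(u)\alpha^\vee/2$ lies in $\ker\alpha$.
By (T2) and (T4),
\begin{equation}\label{eq:adx}
\ad x(u)\ \text{ acts on }\ \C[\![\xi_\alpha]\!]\,t_\alpha\ \text{ as }\
\alpha(u)\,\xi_\alpha.
\end{equation}
Let $\h_\R$ be the real span of the coroots. For $z=a+\tau b$ with
$a,b\in\h_\R$, consider the automorphism
\[
g(z)=\exp(2\pi i\ad x(b))
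\]
of $\widehat\tell$, and put
$\omega_\alpha(z)=\omega(\alpha(z),\xi_\alpha)\,t_\alpha$.

\begin{lemma}\label{lem:frame}
We have
\[
g(z)A_u(z)=-y(u)+\sum_{\alpha\in\Phi^+}\alpha(u)\,\omega_\alpha(z).
\]
In particular, $gA_u$ is periodic under the lattice
$\Gamma=P^\vee+\tau P^\vee$.
\end{lemma}

\begin{proof}
By (T3) and \eqref{eq:adx},
$(\ad x(b))^ny(u)=-\sum_{\alpha\in\Phi^+}\alpha(u)\alpha(b)^n\xi_\alpha^{n-1}t_\alpha$
for $n\geq1$. Summing the exponential series gives
\[
-g(z)y(u)=-y(u)+\sum_{\alpha\in\Phi^+}\alpha(u)\,
\frac{e^{2\pi i\alpha(b)\xi_\alpha}-1}{\xi_\alpha}\,t_\alpha.
\]
By \eqref{eq:adx} again, $g(z)$ multiplies the $\alpha$--th summand of
\eqref{eq:A} by $e^{2\pi i\alpha(b)\xi_\alpha}$. The formula now follows from
\eqref{eq:omega}, and the periodicity from Lemma \ref{lem:omega}.
\end{proof}

Since the elements $x(b)$ commute, the periodicity of $gA_u$ means that
\begin{equation}\label{eq:quasi}
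A_u(z+p+\tau q)=e^{-2\pi i\ad x(q)}A_u(z),\qquad p,q\in P^\vee.
\end{equation}
Thus $\KZB$ is a connection on $\mathcal P$. Its singularities are
logarithmic, because the coefficient of $d\alpha$ in $A$ is a function of
$\alpha$ with simple poles. By \eqref{eq:k}, the summand in \eqref{eq:A} is
unchanged when $\alpha$ is replaced by $-\alpha$, so that
\begin{equation}\label{eq:half}
A_u(z)=-y(u)+\frac12\sum_{\beta\in\Phi}\beta(u)\,k(\beta(z),\xi_\beta)\,t_\beta.
\end{equation}
This gives $w(A_u(z))=A_{wu}(wz)$ for $w\in W$, which is the
$W$--equivariance of $\KZB$.

\subsection{Flatness}

Clearly $dA=0$. To complete the proof of Theorem \ref{thm:KZB}, it remains to
establish the following.

\begin{theorem}\label{thm:flat}
For all $u,v\in\h$, the function $F_{u,v}=[A_u,A_v]$ is zero.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{lem:poles}
$F_{u,v}$ is holomorphic on $\h$.
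\end{lemma}

\begin{proof}
Poles can only occur on the hyperplanes $\alpha(z)=\ell$, with
$\alpha\in\Phi^+$ and $\ell\in\Lambda$. Holomorphic functions extend across
analytic subsets of codimension $2$, so it suffices to consider points which
lie on exactly one of these hyperplanes. The root $\alpha$ belongs to some
base of $\Phi$, so there is a $p\in P^\vee$ with $\alpha(p)=1$. Translating by
$\ell p$ and using \eqref{eq:quasi}, we may assume that $\ell=0$. Since
$F_{u,v}$ is bilinear and alternating in $(u,v)$, we may also assume that
$\alpha(u)=0$.

Let $z_0\in\ker\alpha$ be such that $\beta(z_0)\notin\Lambda$ for all roots
$\beta\neq\pm\alpha$. Both $A_u$ and $A_v-\alpha(v)t_\alpha/\alpha(z)$ are
regular at $z_0$. It is therefore enough to show that
$[t_\alpha,A_u(z_0)]=0$ for every such $z_0$. By \eqref{eq:half} and
\eqref{eq:adx},
\[
A_u(z_0)=-y(u)+\frac12\sum_{\beta\in\Phi,\ \beta(u)\neq0}
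\beta(u)\,k\Big(\beta(z_0),\frac{\ad x(u)}{\beta(u)}\Big)\,t_\beta.
\]
As $\alpha(u)=\alpha(z_0)=0$, the numbers $\beta(u)$ and $\beta(z_0)$ are
constant when $\beta$ runs over an $\alpha$--string. Hence
\[
A_u(z_0)=-y(u)+\sum_\Sigma f_\Sigma(\ad x(u))\,t_\Sigma,
\]
where $\Sigma$ runs over the $\alpha$--strings and the $f_\Sigma$ are scalar
power series. Now $t_\alpha$ commutes with $x(u)$ and $y(u)$ by (T4), and with
each $t_\Sigma$ by Lemma \ref{lem:strings}. It therefore commutes with
$A_u(z_0)$.
\end{proof}

\begin{lemma}\label{lem:mean}
The function $gF_{u,v}$ is $\Gamma$--periodic, integrable on $\h/\Gamma$, and
of mean zero.
\end{lemma}

\begin{proof}
We have $gF_{u,v}=[gA_u,gA_v]$. Since $[y(u),y(v)]=0$ and
$[\omega_\alpha,\omega_\alpha]=0$, Lemma \ref{lem:frame} expresses this as a
linear combination, with constant coefficients, of the functions
\[
[y(u),\omega_\alpha],\qquad[y(v),\omega_\alpha],\qquad
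[\omega_\alpha,\omega_\beta],
\]
where $\alpha,\beta$ are distinct positive roots. Such roots are linearly
independent, so the homomorphisms $\alpha:\h/\Gamma\to\E$ and
$(\alpha,\beta):\h/\Gamma\to\E\times\E$ are surjective. They therefore carry
normalised Haar measure to normalised Haar measure. By Lemma \ref{lem:omega}
and Fubini's theorem, each of the functions above is integrable and has mean
zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Write $F_{u,v}=\sum_{n\geq0}F_n$, with $F_n$ of bidegree $(n,2)$. Suppose that
$F_m=0$ for all $m<n$. Since $g(z)-1$ raises the first degree, $F_n$ is also
the component of bidegree $(n,2)$ of $gF_{u,v}$. It is holomorphic on $\h$ by
Lemma \ref{lem:poles} and $\Gamma$--periodic by Lemma \ref{lem:mean}, hence
constant by Liouville's theorem. Its mean is zero by Lemma \ref{lem:mean}, so
$F_n=0$. The theorem follows by induction on $n$.
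\end{proof}

\section{The elliptic Casimir connection}

We now construct the homomorphism $\tell\to\DD$ and deduce Theorem
\ref{thm:main}.

\subsection{The central element}

By (D1) and (D2), the maps $K,Q,P:\g\to\DD$ are $\g$--equivariant, and each of
the subspaces $K(\h)$ and $Q(\h)$ is commutative. Choose dual bases $\{e_a\}$
and $\{e^a\}$ of $\g$, and set
\[
C(X,Y)=\frac14\sum_aS([X,e_a],[e^a,Y]),\qquad X,Y\in\g.
\]
The tensor $\sum_ae_a\otimes e^a$ is invariant and independent of the bases,
so $C$ is $\g$--equivariant. Take the bases to consist of root vectors and of
elements of $\h$. For $X=X_\beta$ and $Y=X_\gamma$, the elements of $\h$
contribute $-\frac14(\beta,\gamma)S(X_\beta,X_\gamma)$. Thus (D3) reads
\begin{equation}\label{eq:D3}
[K(X_\beta),Q(X_\gamma)]=P([X_\beta,X_\gamma])+\lambda\,C(X_\beta,X_\gamma),
\qquad\beta+\gamma\neq0.
\end{equation}

\begin{prop}\label{prop:Z}
There is a central element $Z\in\DD$ of bidegree $(1,1)$ such that
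\begin{equation}\label{eq:KQ}
[K(X),Q(Y)]=P([X,Y])+\lambda\,C(X,Y)+(X,Y)Z
\end{equation}
for all $X,Y\in\g$. It is given by \eqref{eq:Z}, for any root $\beta$.
\end{prop}

We first prove a lemma on $\g$--modules.

\begin{lemma}\label{lem:form}
Let $M$ be a $\g$--module, and $B:\g\times\g\to M$ an equivariant bilinear map
such that $B(X_\beta,X_\gamma)=0$ for all roots with $\beta+\gamma\neq0$. Then
$B(X,Y)=(X,Y)Z$ for some $\g$--invariant vector $Z\in M$.
\end{lemma}

\begin{proof}
Let $\mu$ be the highest root, and let $\n_+$ be the span of the positive root
vectors. Since $[\n_+,X_\mu]=0$, the linear map $B(X_\mu,\cdot)$ commutes with
$\n_+$. Its kernel contains $X_\gamma$ for every $\gamma\neq-\mu$. As the rank
is at least $2$, no simple root $\alpha$ equals $\mu$, so the kernel also
contains $H_\alpha=[X_\alpha,X_{-\alpha}]$ for all simple $\alpha$. Hence
\[
B(X_\mu,Y)=(X_\mu,Y)Z,\qquad\text{where }Z=B(X_\mu,X_{-\mu}).
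\]
The vector $Z$ has weight zero, and for $X\in\n_+$ we have
$X\cdot Z=(X_\mu,[X,X_{-\mu}])Z=0$. It lies in the finite--dimensional module
spanned by the values of $B$, and is therefore invariant. Consequently, the
elements $X\in\g$ such that $B(X,Y)=(X,Y)Z$ for all $Y$ form an ideal. This
ideal contains $X_\mu$, so it is $\g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
By \eqref{eq:D3}, Lemma \ref{lem:form} applies to
\[
B(X,Y)=[K(X),Q(Y)]-P([X,Y])-\lambda\,C(X,Y).
\]
It gives an element $Z$ of bidegree $(1,1)$ which commutes with $\g$ and
satisfies \eqref{eq:KQ}. Taking $X=Y=H_\beta$ yields \eqref{eq:Z}. More
generally, for $u,v\in\h$,
\begin{equation}\label{eq:KQh}
[K(u),Q(v)]=\frac\lambda2\sum_{\alpha\in\Phi^+}\alpha(u)\alpha(v)\,\kappa_\alpha
+(u,v)Z.
\end{equation}

Let $R$ be $K$ or $Q$, and let $h\in\h$. By equivariance, $R(h)$ commutes with
$X_{\pm\alpha}$ when $\alpha(h)=0$. Hence
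$[R(h),\kappa_\alpha]=\alpha(h)[R(\alpha^\vee/2),\kappa_\alpha]$ for every $h$,
and
\[
[R(h),[K(u),Q(v)]]=\frac\lambda2\sum_{\alpha\in\Phi^+}
\alpha(h)\alpha(u)\alpha(v)\,[R(\alpha^\vee/2),\kappa_\alpha]+(u,v)[R(h),Z].
\]
The left-hand side is symmetric in $(u,v)$ by \eqref{eq:KQh}. Since $R(\h)$ is
commutative, the Jacobi identity shows that it is also symmetric in $(h,u)$ if
$R=K$, and in $(h,v)$ if $R=Q$. It is thus symmetric in all three arguments.
So is the sum on the right, and therefore
\[
(u,v)[R(h),Z]=(h,v)[R(u),Z].
\]
Given $h\in\h_\R$, choose a nonzero $u=v\in\h_\R$ orthogonal to $h$. We obtain
$[R(h),Z]=0$.

Since $Z$ commutes with $\g$, the elements $X\in\g$ with $[R(X),Z]=0$ form an
ideal. It contains $\h$, so $Z$ commutes with $K(\g)$ and $Q(\g)$. By
\eqref{eq:KQ}, it also commutes with $P([\g,\g])=P(\g)$.
\end{proof}

\subsection{The homomorphism $\tell\to\DD$}

\begin{prop}\label{prop:hom}
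The assignment of Theorem \ref{thm:main} extends to a bigraded,
$W$--equivariant Lie algebra homomorphism $\tell\to\DD^\h$.
\end{prop}

\begin{proof}
The images of the generators commute with $\h$ and have the required
bidegrees. Relation (T2) is preserved by (D1), and (T3) by \eqref{eq:KQh} and
\eqref{eq:killing}. Relation (T4) is preserved because $Z$ is central, and
$K(u),Q(u)$ commute with $X_{\pm\alpha}$ when $\alpha(u)=0$.

For (T1) we use Lemma \ref{lem:strings}. Let $\Sigma$ be an $\alpha$--string.
The spaces $\bigoplus_{\beta\in\Sigma}\g_\beta$ and
$\bigoplus_{\beta\in\Sigma}\g_{-\beta}$ are stable under $\ad X_{\pm\alpha}$,
and are dual to each other under the invariant form. The tensor
$\sum_{\beta\in\Sigma}X_\beta\otimes X_{-\beta}$ is therefore killed by
$X_{\pm\alpha}$. It follows that $\sum_{\beta\in\Sigma}\kappa_\beta$ commutes
with $X_{\pm\alpha}$, and hence with $\kappa_\alpha$. Since $Z$ is central,
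this gives \eqref{eq:string}.

Finally, a representative in $G$ of $w\in W$ maps $K(u),Q(u)$ to
$K(wu),Q(wu)$ and fixes $Z$. As it preserves the invariant form, it maps
$X_{\pm\alpha}$ to $c^{\pm1}X_{\pm w\alpha}$ for some $c\in\C^\times$, and so
maps $\kappa_\alpha$ to $\kappa_{w\alpha}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Part (1) follows from Propositions \ref{prop:Z} and \ref{prop:hom}. The
homomorphism is bigraded, so it extends to the completions. Since $Z$ is
central, \eqref{eq:k} gives
\[
k\big(\alpha,\ad Q(\alpha^\vee/2)\big)(Z)=k(\alpha,0)\,Z
=\frac{\theta'(\alpha)}{\theta(\alpha)}\,Z,
\]
and (2) follows. A $W$--equivariant homomorphism carries a flat,
$W$--equivariant connection to another such connection. Part (3) is therefore
a consequence of Theorem \ref{thm:KZB}.\qed

\begin{thebibliography}{FMTV}

\bibitem[BL]{BL} F. Brown, A. Levin,
\emph{Multiple elliptic polylogarithms}, arXiv:1110.6917.

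\bibitem[CEE]{CEE} D. Calaque, B. Enriquez, P. Etingof,
\emph{Universal KZB equations: the elliptic case}, Progr. Math. \textbf{269},
Birkh\"auser, 2009, 165--266.

\bibitem[DS]{DS} E. D'Hoker, O. Schlotterer,
\emph{Single-valued flat connections in several variables on arbitrary Riemann
surfaces}, arXiv:2602.01461.

\bibitem[En]{En} B. Enriquez,
\emph{Flat connections on configuration spaces and formality of braid groups
of surfaces}, Adv. Math. \textbf{252} (2014), 204--226; arXiv:1112.0864.

\bibitem[EE]{EE} B. Enriquez, P. Etingof,
\emph{A Tannakian interpretation of the elliptic infinitesimal braid Lie
algebras}, arXiv:1709.03430.

\bibitem[EM]{EM} P. Etingof, X. Ma,
\emph{On elliptic Dunkl operators}, arXiv:0706.2152.

\bibitem[FMTV]{FMTV} G. Felder, Y. Markov, V. Tarasov, A. Varchenko,
\emph{Differential equations compatible with KZ equations}, Math. Phys. Anal.
Geom. \textbf{3} (2000), 139--177.

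\bibitem[G]{G} N. Guay,
\emph{Affine Yangians and deformed double current algebras in type A},
Adv. Math. \textbf{211} (2007), 436--484.

\bibitem[GY]{GY} N. Guay, Y. Yang,
\emph{On deformed double current algebras for simple Lie algebras},
arXiv:1608.02900.

\bibitem[MTL]{MTL} J. J. Millson, V. Toledano Laredo,
\emph{Casimir operators and monodromy representations of generalised braid
groups}, Transform. Groups \textbf{10} (2005), 217--254.

\bibitem[TL]{TL} V. Toledano Laredo,
\emph{The trigonometric Casimir connection of a simple Lie algebra},
J. Algebra \textbf{329} (2011), 286--327; arXiv:1003.2017.

\bibitem[TLY1]{TLY1} V. Toledano Laredo, Y. Yang,
\emph{Universal KZB equations for arbitrary root systems}, arXiv:1801.10259.

\bibitem[TLY2]{TLY2} V. Toledano Laredo, Y. Yang,
\emph{The elliptic Casimir connection of a simple Lie algebra},
arXiv:1805.12261.

\bibitem[We]{We} A. Weil,
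\emph{Elliptic functions according to Eisenstein and Kronecker}, Ergebnisse
der Mathematik und ihrer Grenzgebiete \textbf{88}, Springer, 1976.

\end{thebibliography}

\end{document}
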